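\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{cite}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mom}{\mathcal M}
\newcommand{\Ta}{\mathcal T}
\newcommand{\id}{\mathbf 1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Topological phases under complete localization]{Localized but not trivial:\\
Topological Phases of Completely Localized Anderson Models}
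\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three-dimensional Anderson models, with periodic finite-range
hopping and an i.i.d.\ potential, that are dynamically localized at every
energy. We attach an integer index to the eigenbasis of such an operator,
prove that it does not change as long as localization persists, and show that
every integer occurs. The examples are clean topological insulators with added
uncorrelated on-site disorder, which answers a question of Lapierre,
Trifunovic, Neupert and Brouwer. A nonzero index forces dynamical
delocalization in every half-space, and in the bulk at a disorder strength
lying between two completely localized regimes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hall conductance of a disordered insulator vanishes below the spectrum and
is constant on every interval of localization. A nonzero value therefore
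requires delocalized states at some energy \cite{BES,AG,GKS}. If all states
are localized, then the Chern numbers of all Fermi projections are zero. One
may then ask whether the Hamiltonian can be deformed to a multiplication
operator without losing localization.

Lapierre--Neupert--Trifunovic \cite{LNT} predicted that in three dimensions
this can fail. They argued that completely localized Hamiltonians carry an
integer invariant, that it changes only at a delocalization transition, and
that a nonzero value produces boundary states which no boundary disorder can
localize. Their basic examples have the form $UVU^*$, with a random potential
$V$ and a fixed periodic unitary $U$. The eigenfunctions are thus prescribed
in advance and the random matrix elements are correlated. Stability under
perturbations was tested numerically. Lapierre--Trifunovic--Neupert--Brouwer
\cite[Conclusions]{LTNB} left open whether any such phase can be reached by
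adding uncorrelated disorder to a clean topological insulator. We prove the
three predictions for Anderson models and answer this question affirmatively.

Let $\Hh=\ell^2(\Z^3;\C^N)$, with standard basis $\delta_\alpha$,
$\alpha=(x,j)$, and denote the $N\times N$ blocks of an operator $T$ by
$T_{xy}$. Fix a bounded probability density $\rho$ supported in $[-1,1]$. We
study
\begin{equation}\label{eq:model}
 H=H_0+\lambda V,\qquad V\delta_\alpha=\omega_\alpha\delta_\alpha,\qquad
 \lambda>0,
\end{equation}
where the $\omega_\alpha$ are independent with density $\rho$. The operator
$H_0$ belongs to the finite-dimensional space $\mathcal P_{N,r}$ of
translation-invariant self-adjoint operators with $(H_0)_{xy}=0$ for
$|x-y|>r$. Here $|x|$ is the maximum norm, and $\br x=1+|x|$. Transport is
measured by
\[
 K_T(x,y):=\frac1T\int_0^\infty e^{-t/T}\|(e^{-itH})_{xy}\|_2^2\,dt,
 \qquad
 \Mom_p(T):=\sup_y\sum_x\br{x-y}^p\,\E K_T(x,y),
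\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We call $H$
\emph{completely localized} if $\sup_{T\ge1}\Mom_p(T)<\infty$ for every $p$,
and we write $\mathcal L_{N,r}\subset\mathcal P_{N,r}\times(0,\infty)$ for the
set of pairs $(H_0,\lambda)$ with this property. We call $H$
\emph{dynamically delocalized} if for every $p\ge0$ there is $c_p>0$ with
\begin{equation}\label{eq:transport}
 \Mom_p(T)\ge c_p\,T^{p/320-4},\qquad T\ge1.
\end{equation}

A completely localized operator \eqref{eq:model} almost surely has simple
spectrum and an orthonormal eigenbasis $\{\psi_n\}$. We introduce the centers
of the eigenfunctions, a cut adapted to them, and the phase of a vertical flux
line:
\[
 c_n:=\sum_x x\,\|\psi_n(x)\|^2,\qquad
 \Pi:=\sum_{n:\,(c_n)_3>1/2}|\psi_n\rangle\langle\psi_n|,\qquad
 \Phi(x):=e^{i\arg\left(x_1-\frac12+i(x_2-\frac12)\right)}.
\]
Our invariant is the Fredholm index
\begin{equation}\label{eq:nu}
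 \nu(H):=\ind(\Pi\Phi\Pi+1-\Pi).
\end{equation}
It is the Hall index of the surface that appears when exactly the
eigenfunctions centered in a half-space are occupied.

To include boundaries, let $\Omega\subset\Z^3$ be a set whose complement
contains arbitrarily large cubes. Consider
$\widehat H=\widehat H_0+\widehat\lambda V$ on $\ell^2(\Omega;\C^N)$, where
$\widehat H_0$ is a deterministic bounded self-adjoint operator of finite
range and the function $\widehat\lambda:\Omega\to(0,\infty)$ is bounded and
bounded away from zero. We call $\widehat H$ a \emph{truncation} of $H$ if
$(\widehat H_0,\widehat\lambda)$ agrees with $(H_0,\lambda)$ on arbitrarily
large cubes in $\Omega$. This covers half-spaces of any orientation, with any
local boundary condition and any strength of surface disorder.

\begin{theorem}\label{thm:index}
The set $\mathcal L_{N,r}$ is open. For $(H_0,\lambda)\in\mathcal L_{N,r}$,
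the index \eqref{eq:nu} is almost surely defined and nonrandom. It has the
following properties.
\begin{enumerate}
\item[(i)] The index is locally constant on $\mathcal L_{N,r}$. For every
$H_0$ and all sufficiently large $\lambda$, one has
$(H_0,\lambda)\in\mathcal L_{N,r}$ and $\nu=0$.
\item[(ii)] With $(A_j)_{xy}:=\sum_n(c_n-x)_j\,\psi_n(x)\psi_n(y)^*$,
\begin{equation}\label{eq:winding}
 \nu(H)=\frac{\pi i}{3}\sum_{j,k,l=1}^3\epsilon_{jkl}\,
 \E\tr\,(A_jA_kA_l)_{00}.
\end{equation}
\item[(iii)] If $\nu(H)\ne0$, every truncation of $H$ is dynamically
delocalized.
\end{enumerate}
For $(H_0,\lambda)\notin\mathcal L_{N,r}$, the operator $H$ is dynamically
delocalized.
\end{theorem}

By a \emph{chiral insulator} we mean an invertible $H_0\in\mathcal P_{N,r}$
that anticommutes with a self-adjoint unitary on $\C^N$. Its strong invariant
is the winding number of the off-diagonal block of its Bloch matrix, a map
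$\mathbb T^3\to GL(N/2,\C)$.

\begin{theorem}\label{thm:existence}
Let $n\in\Z$ and $0<\lambda_-\le\lambda_+<\infty$. There are $N$, $r$ and a
chiral insulator $H_0\in\mathcal P_{N,r}$, with winding number $\pm n$ and
with all bounded spectral gaps of length at most $3/2$, such that
\[
 (H_0,\lambda)\in\mathcal L_{N,r}\quad\text{and}\quad\nu(H_0+\lambda V)=n
 \qquad\text{for all }\lambda\in[\lambda_-,\lambda_+].
\]
If $n\ne0$, then $H_0+\lambda_cV$ is dynamically delocalized for some
$\lambda_c>\lambda_+$.
\end{theorem}

No gap and no symmetry of $H_0$ has to survive in
Theorem~\ref{thm:existence}. The potential breaks the chiral symmetry. If
$\operatorname{supp}\rho=[-1,1]$, the almost sure spectrum is
$\sigma(H_0)+[-\lambda,\lambda]$, which is a single interval once
$\lambda\ge3/4$. Formula \eqref{eq:winding} shows that the three coordinate
directions give the same index. If a unitary $U$ maps each $\delta_{(x,j)}$ to
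an eigenfunction centered at $x$, then $A_j=U[X_j,U^*]$, where $X$ is the
position operator. In that case \eqref{eq:winding} is, up to sign, the winding
number in \cite[Eq.~(5)]{LNT}.

Let us outline the argument. A diagonalizing unitary is hard to control for an
Anderson model. It depends on a choice of phases and labels, its columns need
not be uniformly localized \cite{dRJLS}, and eigenfunctions hybridize as the
parameters vary \cite{DEF}. We work with $\Pi$ instead. It differs from the
spatial cut $\id_{\{x_3>1/2\}}$ only near a plane, and the flux line meets
this plane in one point, so $[\Pi,\Phi]$ is compact. Simplicity of the
spectrum and a compactness argument show that the matrix elements of $\Pi$ are
continuous in probability under \emph{strong} convergence of uniformly
localized Hamiltonians. No bound on level spacings is needed. This gives
stability when it is applied to nearby parameters, and it gives the boundary
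statement when it is applied to translates of a truncation.

The difficulty in Theorem~\ref{thm:existence} is that an on-site potential
favors the site basis, while a periodic unitary $U_0$ with nonzero winding
number is far from the identity. We replace each orbital by $\ell$ copies and
let $U_0$ act only on their symmetric combination:
\[
 U=1+J(U_0-1)J^*,\qquad Jv=v\otimes\ell^{-1/2}(1,\dots,1).
\]
The winding number is unchanged, but each single orbital is now moved by
$O(\ell^{-1/2})$. We take for $H_0$ a finite-range approximation of
$U\Gamma U^*$, where $\Gamma$ places the orbitals on a ladder of energies with
unit spacing. At any given energy only boundedly many orbitals are resonant,
and on these $U$ is close to the identity. This yields localization along a
whole path joining $H_0+\lambda V$ to an exactly solvable operator.

The number of orbitals in our examples is large, and the exponent in
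\eqref{eq:transport} is not optimized. We do not determine the spectral type
of the delocalized operators, nor whether the delocalized values of $\lambda$
fill an interval. We also do not claim that operators with equal indices lie
in the same phase.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,>=stealth]
 \node at (-2.9,2) {\textbf{(a)}};
 \foreach \x/\y in {-2/1.1,-1.1/0.2,0.7/1.0,1.9/0.25}
  {\fill[gray!30] (\x,\y) circle (0.45); \fill (\x,\y) circle (1.2pt);}
 \foreach \x/\y in {-2.1/-0.8,-0.7/-1.0,0.7/-0.2,1.8/-1.0}
  {\draw[gray] (\x,\y) circle (0.45); \fill (\x,\y) circle (1.2pt);}
 \draw[dashed] (-2.7,0)--(2.7,0) node[right] {$x_3=\frac12$};
 \draw[thick,->] (0,-1.5)--(0,1.7) node[above] {flux};
 \begin{scope}[xshift=5.2cm]
  \node at (0,2) {\textbf{(b)}};
  \draw[->] (0,0)--(6.4,0) node[right] {$\lambda$};
  \draw[line width=2.4pt] (0.6,0)--(2.4,0);
  \draw[line width=2.4pt] (4.4,0)--(6.1,0);
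  \draw[fill=white] (3.4,0) circle (2.5pt);
  \node[below] at (0.6,-0.05) {$\lambda_-$};
  \node[below] at (2.4,-0.05) {$\lambda_+$};
  \node[below] at (3.4,-0.05) {$\lambda_c$};
  \node[above] at (1.5,0.05) {$\nu=n$};
  \node[above] at (5.25,0.05) {$\nu=0$};
 \end{scope}
\end{tikzpicture}
\caption{(a) The shaded eigenfunctions span the range of $\Pi$. Each
eigenfunction is assigned as a whole to the side containing its center.
(b) The operators of Theorem~\ref{thm:existence} are completely localized on
the thick segments and dynamically delocalized at $\lambda_c$.}
\end{figure}

\medskip
\noindent\textbf{Related works.}
The Fredholm description of the Hall conductance goes back to
Bellissard--van Elst--Schulz-Baldes \cite{BES} and Avron--Seiler--Simon
\cite{ASS1,ASS2}; see \cite{AG,EGS} for localized Fermi projections.
Bols--Schenker--Shapiro \cite{BSS} showed that localized states do not
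contribute to the index by evaluating the flux phase at their centers.
Becker--Yang \cite{BY} modified a spatial cut according to localization
centers in their study of two-dimensional edge spectrum. Both devices appear
in Section~\ref{sec:cut}.

The winding number of a localized eigenbasis, its relation to a surface Hall
conductance, and the layered unitary $U_0$ used below are due to
\cite{LNT}, building on the periodic $N$-band Hopf insulator \cite{LNT0}. A
candidate model with generic disorder is also sketched in \cite{LNT}, but its
analysis is left open. Long--Else \cite{LE} proposed a related classification
for interacting systems. Prodan--Schulz-Baldes \cite{PSB} proved quantization
and stability of the winding number for disordered chiral Hamiltonians, where
the relevant unitary is obtained from a spectral projection. Invariants
compatible with complete localization are also known for chiral chains
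\cite{GS} and for periodically driven systems \cite{TBRRL,ST}. These depend on
a symmetry or on the drive.

Germinet--Klein--Schenker \cite{GKS} deduced dynamical delocalization from a
jump of the Hall conductance, and Panati--Rojas-Molina--Rossi \cite{PRR}
treated disordered Chern insulators. That mechanism does not distinguish the
two regimes in Theorem~\ref{thm:existence}, since both are localized at all
energies. The recent preprint \cite{OAI} reports absolutely continuous
spectrum for the scalar Anderson model at weak disorder in dimensions at least
three. Our notion of delocalization is weaker, and it concerns a different
regime: the transition is reached by increasing the disorder in an operator
that is already completely localized.

\medskip
\noindent\textbf{Organization of the paper.}
In Section~\ref{sec:framework} we construct the index for general localized
random operators and prove its continuity and formula \eqref{eq:winding}.
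Section~\ref{sec:models} contains the proofs of the two theorems. The
localization criteria used there are proved in Appendix~\ref{app:criteria}.

\section{An index for localized eigenbases}\label{sec:framework}

\subsection{Conventions and hypotheses}

A \emph{random operator} is a measurable family of self-adjoint operators on
$\Hh$ with a deterministic norm bound. We use three hypotheses:
\begin{align}
 &\sup_{T\ge1}\Mom_p(T)<\infty\quad\text{for every }p\ge0,
 \tag{L1}\label{L1}\\
 &\text{almost surely, all eigenvalues of $H$ are simple},
 \tag{L2}\label{L2}\\
 &H(\theta_b\omega)_{xy}=H(\omega)_{x+b,y+b}
 \quad\text{for an ergodic action $(\theta_b)_{b\in\Z^3}$}.
 \tag{L3}\label{L3}
\end{align}
A family satisfies \eqref{L1} \emph{uniformly} if, for each $p$, the suprema
are bounded over the family. Constants in this section depend on $H$ only
through $N$ and these suprema.

We write $x'=(x_1,x_2)$, and $\|Y\|_{L^q}=(\E\|Y\|^q)^{1/q}$ for a random
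matrix $Y$. The Schatten classes are $\mathcal S_p$, with norms $\|\cdot\|_p$.
If $P$ is an orthogonal projection, $\Phi$ is unitary and $[P,\Phi]$ is
compact, then $P\Phi P+1-P$ is Fredholm. By \cite{ASS1,ASS2},
\begin{equation}\label{eq:ASS}
 \ind(P\Phi P+1-P)=\Tr(P-\Phi^*P\Phi)^3
 \qquad\text{if }[P,\Phi]\in\mathcal S_3.
\end{equation}
Splitting a bounded random operator $T$ into its diagonals and using
Minkowski's inequality gives
\begin{equation}\label{eq:S3}
 (\E\|T\|_3^3)^{1/3}
 \le N^{1/3}\sum_{b\in\Z^3}\Bigl(\sum_x\|T_{x,x+b}\|_{L^3}^3\Bigr)^{1/3}.
\end{equation}

All decay estimates below come from the following lemma.

\begin{lemma}\label{lem:kernel}
Assume \eqref{L1} and \eqref{L2}. Almost surely, $H$ has an orthonormal
eigenbasis $\{\psi_n\}$ with finite centers $c_n$. For every $m\ge1$,
\begin{equation}\label{eq:Y}
 \sup_x\E Y_m(x)<\infty,\qquad
 Y_m(x):=\sum_n\|\psi_n(x)\|^2\sum_y\br{x-y}^m\|\psi_n(y)\|^2 .
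\end{equation}
If $f$ is a Borel function on $\Z^3\times\R^3$ with
$|f(x,c)|\le w(x)\br{x-c}^k$, then for all $m,q\ge1$
\begin{equation}\label{eq:kernel}
 \Bigl\|\sum_n|f(x,c_n)|\,\|\psi_n(x)\|\,\|\psi_n(y)\|\Bigr\|_{L^q}
 \le C_{k,m,q}\,w(x)\br{x-y}^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
By Wiener's theorem,
\[
 K_T(x,y)\longrightarrow K(x,y):=\sum_{E}\|\id_{\{E\}}(H)_{xy}\|_2^2
 \qquad(T\to\infty).
\]
We have $\sum_xK_T(x,y)=N$, and \eqref{L1} controls the expected tails of this
sum uniformly in $T$. Hence $\sum_x\E K(x,y)=N$. On the other hand,
$\sum_xK(x,y)=\tr(P_{\rm pp})_{yy}\le N$, where $P_{\rm pp}$ projects onto the
span of the eigenfunctions. Thus $P_{\rm pp}=1$ almost surely. By \eqref{L2},
$K(x,y)=\sum_n\|\psi_n(x)\|^2\|\psi_n(y)\|^2$, and Fatou's lemma gives
\eqref{eq:Y}. In particular, each $c_n$ is finite.

Put $Z_m(x)=\sum_n\br{x-c_n}^m\|\psi_n(x)\|^2$. Since
$\sum_y\|\psi_n(y)\|^2=1$ and $\sum_n\|\psi_n(x)\|^2=N$, Jensen's inequality
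gives
\[
 Z_m(x)\le Y_m(x),\qquad Z_m(x)^q\le N^{q-1}Z_{mq}(x).
\]
So all moments of $Z_m(x)$ are bounded uniformly in $x$. By
$\br{x-y}\le\br{x-c_n}\br{y-c_n}$ and Cauchy--Schwarz, the sum in
\eqref{eq:kernel} is at most
\[
 w(x)\br{x-y}^{-m}Z_{2k+2m}(x)^{1/2}Z_{2m}(y)^{1/2}. \qedhere
\]
\end{proof}

Sums over eigenfunctions of this kind are measurable. Indeed, they are
integrals against spectral measures of $H$, and $\id_{\{E\}}(H(\omega))$ is
jointly measurable in $(E,\omega)$.

\subsection{The adapted cut and its Fredholm index}\label{sec:cut}

For $h\in\R$, set
\[
 \Lambda_h=\id_{\{x_3>h\}},\qquad
 \Pi_h=\sum_{n:\,(c_n)_3>h}|\psi_n\rangle\langle\psi_n|,\qquad
 D_h=\Pi_h-\Lambda_h .
\]
For $a\in(\Z+\frac12)^2$ and $x\in\R^3$, set
$\Phi_a(x)=e^{i\arg(x_1-a_1+i(x_2-a_2))}$, with $\arg0=0$. Then
\begin{equation}\label{eq:phase}
 |\Phi_a(x)-\Phi_a(y)|\le C|x-y|\,\br{x'-a}^{-1},
 \qquad x\in\Z^3,\ y\in\R^3.
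\end{equation}
The projection $\Pi_h$ is a cut by localization centers, as in
\cite[Section~2.3]{BY}. In the last step of the next proof we freeze the flux
phase at the centers, following \cite{BSS}.

\begin{proposition}\label{prop:index}
Assume \eqref{L1} and \eqref{L2}. For every $h$ and $a$, almost surely
$[\Pi_h,\Phi_a]\in\mathcal S_3$ and
\[
 \ind(\Pi_h\Phi_a\Pi_h+1-\Pi_h)=\nu(H).
\]
In particular, a lattice translate of $H$ almost surely has the same index as
$H$. Under \eqref{L3}, the index is almost surely constant.
\end{proposition}

\begin{proof}
We have
\[
 (D_h)_{xy}=\sum_n\bigl(\id_{\{(c_n)_3>h\}}-\id_{\{x_3>h\}}\bigr)
 \psi_n(x)\psi_n(y)^*.
\]
A nonzero term has $|x_3-h|\le|x-c_n|$. Lemma~\ref{lem:kernel} with
$w(x)=\br{x_3-h}^{-m}$ and $k=m$ therefore gives
\begin{equation}\label{eq:D}
 \|(D_h)_{xy}\|_{L^q}\le C_{m,q}\br{x_3-h}^{-m}\br{x-y}^{-m}.
\end{equation}
Since $[\Pi_h,\Phi_a]=[D_h,\Phi_a]$, it follows from \eqref{eq:phase} that
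\begin{equation}\label{eq:commutator}
 \|[\Pi_h,\Phi_a]_{xy}\|_{L^3}
 \le C_m\br{x'-a}^{-1}\br{x_3-h}^{-m}\br{x-y}^{-m}.
\end{equation}
For $m\ge4$ the right side of \eqref{eq:S3} is finite. Thus
$[\Pi_h,\Phi_a]\in\mathcal S_3$ almost surely. It remains to show that the
index does not depend on $a$ or $h$.

Given $a$ and $\tilde a$, write $\Phi_{\tilde a}=\Phi_ae^{i\vartheta}$ with
$-\pi<\vartheta\le\pi$. The function $\vartheta$ depends only on $x'$ and
tends to zero as $|x'|\to\infty$. By \eqref{eq:D}, the operators
$\id_{\{|x'|\le L\}}D_h$ are almost surely Hilbert--Schmidt. Hence
\[
 [\Pi_h,e^{it\vartheta}]=[D_h,e^{it\vartheta}-1]
\]
is compact for all $t$. So $\Pi_h\Phi_ae^{it\vartheta}\Pi_h+1-\Pi_h$,
$0\le t\le1$, is a norm-continuous Fredholm path, and the indices for $a$ and
$\tilde a$ agree.

Given $h<\tilde h$, put $R=\Pi_h-\Pi_{\tilde h}$. The orthogonal projections
$R$ and $\Pi_{\tilde h}$ both commute with $\Phi_a$ modulo compact operators.
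The indices for $h$ and $\tilde h$ therefore differ by the index of
$R\Phi_aR$ on $R\Hh$. Define a unitary commuting with $R$ by
$\Psi\psi_n=\Phi_a(c_n)\psi_n$. Then
\[
 ((\Phi_a-\Psi)R)_{xy}
 =\sum_{n:\,h<(c_n)_3\le\tilde h}
 \bigl(\Phi_a(x)-\Phi_a(c_n)\bigr)\psi_n(x)\psi_n(y)^*.
\]
In this sum $\br{x_3-h}\le\br{\tilde h-h}\br{x-c_n}$. By \eqref{eq:phase} and
Lemma~\ref{lem:kernel}, the kernel obeys a bound of the form
\eqref{eq:commutator}. Thus $R\Phi_aR$ is almost surely a compact perturbation
of the unitary $\Psi|_{R\Hh}$, and its index is zero.

Translating $H$ amounts to changing $h$ and $a$. This proves the last two
assertions.
\end{proof}

\subsection{Continuity under strong convergence}

The next statement requires neither norm convergence nor translation
invariance.

\begin{proposition}\label{prop:continuity}
Let $H$ and $H^k$, $k\in\mathbb N$, be random operators on one probability
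space with a common norm bound. Assume that they satisfy \eqref{L2}, that they
satisfy \eqref{L1} uniformly, and that $H^k\to H$ strongly almost surely. Then
$\E|\nu(H^k)-\nu(H)|\to0$.
\end{proposition}

\begin{proof}
For each $x$, the measure $\E\sum_n\|\psi_n(x)\|^2\delta_{(c_n)_3}$ on $\R$ is
finite and so has countably many atoms. Choose $h$ which is not an atom for
any $x$. Almost surely, no center of $H$ has height $h$. Objects associated
with $H^k$ carry a superscript $k$.

\medskip
\noindent\emph{Step 1: a fixed configuration.}
Fix a configuration outside the exceptional null sets, and suppose that
$Y_2^k(x)\le B_x<\infty$ for every $x$ along a subsequence. We claim that
$\Pi_h^k\to\Pi_h$ strongly along this subsequence.

Let $\psi$ be a normalized eigenfunction of $H$ with eigenvalue $E$ and center
$c$. Choose $x$ with $\kappa:=\|\psi(x)\|^2>0$. The spectral measures of $H^k$
converge weakly to those of $H$. Hence there are $\varepsilon_k\to0$ such
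that, for large $k$,
\[
 \sum_{n:\,|E_n^k-E|<\varepsilon_k}\|\psi_n^k(x)\|^2\ge\frac\kappa2 .
\]
By the definition of $Y_2^k(x)$, one of these eigenfunctions, say
$\varphi^k$, satisfies
\[
 \sum_y\br{x-y}^2\|\varphi^k(y)\|^2\le\frac{2B_x}{\kappa}.
\]
The unit vectors obeying this bound form a norm-compact set, on which the
center is continuous. Every limit point $\varphi$ of $(\varphi^k)$ solves
$H\varphi=E\varphi$, because
\[
 \|(H-E)\varphi\|\le\|(H-H^k)\varphi\|
 +\|H^k-E\|\,\|\varphi-\varphi^k\|+\varepsilon_k .
\]
By \eqref{L2}, $\varphi$ is a multiple of $\psi$. After adjusting phases, we
obtain $\varphi^k\to\psi$, and the centers of $\varphi^k$ tend to $c$. Since
$c_3\ne h$, we have $\Pi^k_h\varphi^k=\id_{\{c_3>h\}}\varphi^k$ for large $k$.
Thus $\Pi_h^k\psi\to\Pi_h\psi$. The eigenfunctions of $H$ span $\Hh$, so the
claim follows.

\medskip
\noindent\emph{Step 2: averaging.}
Put $Y^k=\sum_x\br x^{-4}Y_2^k(x)$. By \eqref{eq:Y},
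$\mathbb P(Y^k>B)\le C/B$ uniformly in $k$. For fixed $B$, Step~1 gives
\[
 \id_{\{Y^k\le B\}}\,\|(\Pi_h^k-\Pi_h)_{xy}\|\longrightarrow0
 \qquad\text{almost surely}.
\]
The blocks of $\Pi_h^k-\Pi_h$ therefore tend to zero in probability. They are
bounded, so they also tend to zero in $L^3$. Let
$F=\Pi_h-\Phi^*\Pi_h\Phi=\Phi^*[\Phi,\Pi_h]$, and define $F_k$ in the same way
from $\Pi_h^k$. The bound \eqref{eq:commutator} is uniform in $k$, and
dominated convergence in \eqref{eq:S3} gives $\E\|F_k-F\|_3^3\to0$. By
\eqref{eq:ASS},
\[
 |\nu(H^k)-\nu(H)|\le\|F_k-F\|_3\,(\|F_k\|_3+\|F\|_3)^2 .
\]
H\"older's inequality completes the proof.
\end{proof}

\subsection{The winding-number formula}

We use the lattice form of Connes' area formula \cite{AG,EGS}. Let
$u,v,w\in\Z^2$, and let $\alpha,\beta,\gamma$ be the oriented angles under
which the segments $uv$, $vw$, $wu$ are seen from $a$. Then
\begin{equation}\label{eq:Connes}
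 \sum_{a\in(\Z+\frac12)^2}(\sin\alpha+\sin\beta+\sin\gamma)
 =\pi\,(u-v)\wedge(v-w),
\end{equation}
where $u\wedge v=u_1v_2-u_2v_1$. Step~1 below is the computation of \cite{AG},
with an additional sum over heights.

\begin{proposition}\label{prop:winding}
Under \eqref{L1}--\eqref{L3}, formula \eqref{eq:winding} holds.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of random kernels that are covariant under
horizontal translations and satisfy
$\|T_{xy}\|_{L^q}\le C_{m,q}\br{x-y}^{-m}$ for all $m,q$. Let
$\mathcal I\subset\mathcal A$ consist of the kernels for which this holds with
an additional factor $\br{x_3}^{-m}$. By H\"older's inequality, $\mathcal A$
is an algebra and $\mathcal I$ is a two-sided ideal. Both are invariant under
the derivations $(\partial_jT)_{xy}=(x-y)_jT_{xy}$. On $\mathcal I$, define
the trace per unit area
\[
 \Ta(T)=\sum_{x:\,x'=0}\E\tr T_{xx}.
\]
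It satisfies $\Ta(\partial_jT)=0$ and, by covariance, $\Ta(ST)=\Ta(TS)$ for
$S\in\mathcal A$.

Fix $h$ and abbreviate $\Pi=\Pi_h$. Lemma~\ref{lem:kernel} and \eqref{eq:D}
give $\Pi,A_j\in\mathcal A$, $D_h\in\mathcal I$ and
$\partial_j\Pi=\partial_jD_h\in\mathcal I$. The kernels
\[
 (X_j+A_j)_{xy}=\sum_n(c_n)_j\,\psi_n(x)\psi_n(y)^*
\]
commute with each other and with $\Pi$. This follows from the orthonormality
of the $\psi_n$, since the sums involved converge absolutely by
\eqref{eq:kernel}. Hence
\begin{equation}\label{eq:flat}
 [A_1,A_2]=\partial_2A_1-\partial_1A_2,\qquad \partial_j\Pi=[\Pi,A_j].
\end{equation}

\medskip
\noindent\emph{Step 1: the surface Hall conductance.}
By \eqref{eq:ASS} and Proposition~\ref{prop:index},
\[
 \nu=\sum_{x,y,z}\E\tr(\Pi_{xy}\Pi_{yz}\Pi_{zx})\,
 (1-e^{i\alpha})(1-e^{i\beta})(1-e^{i\gamma}),
\]
where the angles belong to the triangle $x'y'z'$ and a fixed $a$. The sum
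converges absolutely by \eqref{eq:commutator}. Since
$\alpha+\beta+\gamma\in2\pi\Z$, the product of the last three factors is
$-2i(\sin\alpha+\sin\beta+\sin\gamma)$. By horizontal covariance we may fix
$x'=0$ and sum over $a$ instead. Then \eqref{eq:Connes} gives
\begin{equation}\label{eq:surface}
 \nu=-2\pi i\,\Ta\bigl(\Pi[\partial_1\Pi,\partial_2\Pi]\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: passage to the bulk.}
From $\Pi^2=\Pi$ we get $\partial_1\Pi=[\Pi,[\Pi,\partial_1\Pi]]$. Cyclicity
and \eqref{eq:flat} yield
\[
 \Ta\bigl((\partial_1\Pi)A_2\bigr)
 =-\Ta\bigl([\Pi,\partial_1\Pi]\,[\Pi,A_2]\bigr)
 =-\Ta\bigl([\Pi,\partial_1\Pi]\,\partial_2\Pi\bigr)
 =-\Ta\bigl(\Pi[\partial_1\Pi,\partial_2\Pi]\bigr).
\]
The same identity holds with the indices $1$ and $2$ exchanged. Using
\eqref{eq:flat}, integration by parts and \eqref{eq:surface}, we find
\begin{equation}\label{eq:DAA}
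 \Ta\bigl(D_h[A_1,A_2]\bigr)
 =\Ta\bigl((\partial_1\Pi)A_2\bigr)-\Ta\bigl((\partial_2\Pi)A_1\bigr)
 =\frac{\nu}{\pi i}.
\end{equation}
By vertical covariance, the left side equals
$\sum_{m\in\Z}\E\tr(D_{h-m}[A_1,A_2])_{00}$. Moreover,
$\int_\R(D_h)_{xy}\,dh=(A_3)_{xy}$. Integrating \eqref{eq:DAA} over
$0\le h\le1$ therefore gives
\[
 \nu=\pi i\,\E\tr(A_3[A_1,A_2])_{00}.
\]
The functional $T\mapsto\E\tr T_{00}$ is cyclic on the $\Z^3$-covariant
elements of $\mathcal A$, so this is \eqref{eq:winding}.
\end{proof}

\section{Realization by Anderson models}\label{sec:models}

\subsection{Stability and boundaries}

Fix $B>0$. We call $H$ \emph{admissible} if it is the sum of a deterministic
self-adjoint operator $H_0$ and a diagonal operator with independent real
entries $v_\alpha$, where each $v_\alpha$ has a density bounded by $B$ and
$\|H_0\|+\sup_\alpha|v_\alpha|\le B$. Periodicity and finite range are not
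assumed. From now on,
\[
 G(z)=(H-z)^{-1},\qquad s=\tfrac1{16}.
\]
The following proposition collects variants of known localization criteria.
We prove it in Appendix~\ref{app:criteria}.

\begin{proposition}\label{prop:criteria}
Let $H$ be admissible.
\begin{enumerate}
\item[(a)] $H$ satisfies \eqref{L2}.
\item[(b)] There is $C=C(N,B)$ such that
$\E K_T(x,y)\le C\sup_{z\notin\R}\E\|G(z)_{xy}\|^s$ for $T\ge1$.
\item[(c)] If $H$ has finite range, it is either completely localized or
dynamically delocalized.
\item[(d)] If $H$ has range $r$ and is completely localized, there is
$\delta>0$ such that the admissible operators $H'$ of range $r$ with
$\|H'-H\|\le\delta$ almost surely satisfy \eqref{L1} uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Near any $(H_0,\lambda)$, the operators \eqref{eq:model} are admissible with a
common $B$. They satisfy \eqref{L2} and \eqref{L3}. Parts (d) and (c) of
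Proposition~\ref{prop:criteria} show that $\mathcal L_{N,r}$ is open and that
$H$ is dynamically delocalized on its complement. By
Proposition~\ref{prop:index}, the index is defined and nonrandom on
$\mathcal L_{N,r}$. Assertion (ii) is Proposition~\ref{prop:winding}.

If $(H_0^k,\lambda_k)\to(H_0,\lambda)\in\mathcal L_{N,r}$, then \eqref{L1}
holds uniformly for large $k$. By Proposition~\ref{prop:continuity}, the
integers $\nu(H_0^k+\lambda_kV)$ converge to $\nu(H_0+\lambda V)$. Hence $\nu$
is locally constant. The operator $V$ is completely localized and has
$\Pi_h=\Lambda_h$, so $\nu(V)=0$. The same is then true of $\lambda^{-1}H_0+V$
for large $\lambda$, and thus of $H_0+\lambda V$. This proves (i).

For (iii), let $\widehat H$ be a truncation and set
\[
 H^\sharp=\widehat H\oplus V|_{\Z^3\setminus\Omega}
 =H_0^\sharp+\lambda^\sharp V .
\]
This operator is admissible for some $B$, has finite range, and has the same
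moments $\Mom_p$ as $\widehat H$. Suppose that it is completely localized. Let
$b_k$ be the centers of cubes, with sides tending to infinity, on which
$(H^\sharp_0,\lambda^\sharp)$ agrees with $(H_0,\lambda)$. Define
\[
 H^k_{xy}=(H_0^\sharp)_{x+b_k,\,y+b_k}+\lambda^\sharp(x+b_k)V_{xy}.
\]
Each $H^k$ has the law of a translate of $H^\sharp$. Thus the $H^k$ satisfy
\eqref{L1} uniformly, and $\nu(H^k)$ has the law of $\nu(H^\sharp)$ by
Proposition~\ref{prop:index}. Since $H^k\to H$ strongly,
Proposition~\ref{prop:continuity} gives
\[
 \E|\nu(H^\sharp)-\nu(H)|=\lim_{k\to\infty}\E|\nu(H^k)-\nu(H)|=0 .
\]
The same argument with cubes in $\Z^3\setminus\Omega$ gives
$\nu(H^\sharp)=\nu(V)=0$ almost surely. This contradicts $\nu(H)\ne0$. By
Proposition~\ref{prop:criteria}(c), $\widehat H$ is dynamically delocalized.
\end{proof}

\subsection{Operators with prescribed index}

Fix $n$ and $\lambda_\pm$. We start from a translation-invariant projection
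$P_0$ on $\ell^2(\Z^2;\C^{N_0})$ with exponentially decaying kernel and
\begin{equation}\label{eq:P0}
 \ind(P_0\Phi P_0+1-P_0)=n .
\end{equation}
For such projections the index equals the Chern number up to sign
\cite{BES,ASS1}. The lower band of
\[
 \sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(1-\cos k_1-\cos k_2)\,\sigma_3
\]
therefore has index $\pm1$. Complex conjugation reverses the sign, and direct
sums give every $n$.

Let $P_0$ act in each horizontal layer of $\Z^3$, and let
$(S\psi)(x)=\psi(x+e_3)$. As in \cite{LNT}, consider the unitary
\[
 U_0=P_0S+1-P_0 .
\]
Let $\ell$ be a large even integer and $N=N_0\ell$. Define the isometry
$J:\C^{N_0}\to\C^{N_0}\otimes\C^\ell=\C^N$ by
$Jv=v\otimes\ell^{-1/2}(1,\dots,1)$, and put
\begin{equation}\label{eq:U}
 P=JP_0J^*,\qquad U=1+J(U_0-1)J^*=PS+1-P .
\end{equation}
Let $\Sigma=1\otimes\sigma$, where $\sigma$ exchanges the basis vectors of
$\C^\ell$ in pairs. Number the product basis of $\C^N$ so that $\Sigma$
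exchanges the orbitals $j$ and $N+1-j$, and set
\[
 \Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_N),\qquad
 \gamma_j=j-\frac{N+1}2 .
\]

We measure locality by the norm
\[
 \tn T=\sum_{b\in\Z^3}e^{\mu|b|}\sup_x\|T_{x,x+b}\|,
\]
where $\mu>0$ is chosen so that $\tn{U_0}<\infty$. This norm is
submultiplicative, invariant under adjoints, and dominates the operator norm.
By \eqref{eq:U}, $\tn U$ is bounded independently of $\ell$. If $\Theta$
projects onto a set of $k$ orbitals, the same in every cell, then
$\|J^*\Theta\|\le(k/\ell)^{1/2}$. Hence
\begin{equation}\label{eq:dilution}
 \tn{(\widetilde U-1)\Theta}+\tn{\Theta(\widetilde U-1)}\le C(k/\ell)^{1/2},
 \qquad \widetilde U\in\{1,U,U^*\}.
\end{equation}

In the next lemma we first reduce the resolvent equation to a small
perturbation of a diagonal one. The decoupling argument of
Aizenman--Molchanov \cite{AM} then applies with constants that do not depend
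on the number of orbitals.

\begin{lemma}\label{lem:example}
There is $\varepsilon\in(0,\frac14]$, depending only on $P_0$, $\mu$, $\rho$
and $\lambda_\pm$, such that the following holds for
$\ell\ge\varepsilon^{-5}$. Let
\[
 H=U_1\Gamma U_1^*+\kappa V+U_2\Xi U_2^*+W,\qquad
 U_1,U_2\in\{1,U,U^*\},\qquad \tfrac12\lambda_-\le\kappa\le\lambda_+,
\]
where $\Xi$ and $W$ are deterministic and self-adjoint, $\Xi$ is diagonal,
$\|\Xi\|\le\lambda_+$, and $\tn W\le\varepsilon$. Then, uniformly in these
data,
\[
 \sup_{z\notin\R}\E\|G(z)_{xy}\|^s\le CNe^{-s\mu|x-y|/2}.
\]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\varepsilon$, $\ell$, $z$ and
the configuration. The notation $O(\cdot)$ refers to the norm $\tn{\cdot}$.

\medskip
\noindent\emph{Step 1: reduction to a diagonal operator.}
Fix $z\notin\R$, and let $\Theta$ project onto the orbitals with
$|\gamma_j-z|\le1/\varepsilon$. There are at most $3/\varepsilon$ of them,
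possibly none. The left side of \eqref{eq:dilution} is therefore at most
$C\varepsilon^2$. Set
\[
 F=U_1\bigl[\Theta+(1-\Theta)(\Gamma-z)^{-1}\bigr]U_1^*=\Theta+O(\varepsilon).
\]
Since $\|\Theta(\Gamma-z-1)\|\le2/\varepsilon$, we have
\[
 F(U_1\Gamma U_1^*-z)=1+U_1\Theta(\Gamma-z-1)\Theta U_1^*
 =1+\Theta(\Gamma-z-1)+O(\varepsilon).
\]
The remaining part of $H$ is $O(1)$, and
\[
 \Theta U_2\Xi U_2^*-\Theta\Xi
 =\Theta(U_2-1)\Xi U_2^*+\Xi\Theta(U_2^*-1)=O(\varepsilon^2).
\]
Consequently,
\begin{equation}\label{eq:parametrix}
 F(H-z)=\Delta+R,\qquad
 \Delta=1-\Theta+\Theta(\Gamma-z+\kappa V+\Xi),\qquad
 \tn R\le C\varepsilon .
\end{equation}
Let $\varphi=G(z)\delta_\beta$, where $\beta$ is an orbital in the cell $y$.
Then $\Delta\varphi=F\delta_\beta-R\varphi$, and so
\begin{equation}\label{eq:row}
 \|(\Delta\varphi)(x)\|
 \le Ce^{-\mu|x-y|}+C\varepsilon\sum_ue^{-\mu|x-u|}\|\varphi(u)\|.
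\end{equation}

\medskip
\noindent\emph{Step 2: decoupling.}
We claim that
\begin{equation}\label{eq:decoupled}
 \E\|\varphi(x)\|^s\le C\,\E\|(\Delta\varphi)(x)\|^s .
\end{equation}
Call the orbital $j$ resonant if it lies in the range of $\Theta$ and
$|\gamma_j-z|\le2\lambda_++1$. There are at most $4\lambda_++3$ resonant
orbitals. All other entries of the diagonal operator $\Delta$ have modulus at
least one. It is therefore enough to prove
$\E|\varphi(\alpha)|^s\le C\,\E|(\Delta\varphi)(\alpha)|^s$ for $\alpha=(x,j)$
with $j$ resonant.

By the rank-one perturbation formula,
\[
 \varphi(\alpha)=\frac{\zeta_0}{\omega_\alpha-\zeta},\qquad
 (\Delta\varphi)(\alpha)=\kappa(\omega_\alpha-\zeta')\varphi(\alpha),
\]
where $\zeta_0,\zeta,\zeta'\in\C$ do not depend on $\omega_\alpha$. Since
$\rho$ is bounded and supported in $[-1,1]$, we have, uniformly in $\zeta$ and
$\zeta'$,
\[
 \int\frac{\rho(v)\,dv}{|v-\zeta|^s}\le\frac{C}{(1+|\zeta|)^{s}},\qquad
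 \int\frac{|v-\zeta'|^s}{|v-\zeta|^s}\rho(v)\,dv
 \ge\frac{\int|v-\zeta'|^s\rho(v)\,dv}{(1+|\zeta|)^{s}}
 \ge\frac{c}{(1+|\zeta|)^{s}}.
\]
Together with $\kappa\ge\lambda_-/2$, this proves \eqref{eq:decoupled}.

\medskip
\noindent\emph{Step 3: iteration.}
By \eqref{eq:row} and \eqref{eq:decoupled}, the bounded function
$f(x)=\E\|\varphi(x)\|^s$ satisfies
\[
 f(x)\le Ce^{-s\mu|x-y|}+C\varepsilon^s\sum_ue^{-s\mu|x-u|}f(u).
\]
Choose $\varepsilon$ so that $C\varepsilon^s\sum_be^{-s\mu|b|/2}\le\frac12$.
The convolution on the right then has norm at most $\frac12$ on
$\ell^\infty(\Z^3)$, with or without the weight $e^{s\mu|x-y|/2}$. Iteration
gives $f(x)\le2Ce^{-s\mu|x-y|/2}$. Summing over the $N$ choices of $\beta$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $\varepsilon$ from Lemma~\ref{lem:example}. For $\alpha=(x,j)$ and
$y\ne x$, \eqref{eq:dilution} gives
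\[
 \|(U\delta_\alpha)(y)\|\le C\ell^{-1/2}e^{-\mu|x-y|}.
\]
We may thus fix an even $\ell\ge\varepsilon^{-5}$ such that the center of each
$U\delta_{(x,j)}$ is at distance less than $\frac12$ from $x$. Let
$H_0\in\mathcal P_{N,r}$ be obtained from $U\Gamma U^*$ by deleting the blocks
with $|x-y|>r$. Choose $r$ so large that
\[
 W:=H_0-U\Gamma U^*\quad\text{satisfies}\quad\tn W\le\varepsilon\,\tn U^{-2}.
\]

\medskip
\noindent\emph{Step 1: a localized path.}
Let $\lambda\in[\lambda_-,\lambda_+]$, let $V'$ be an independent copy of $V$,
and put
\[
 H(t)=U\Gamma U^*+t(W+\lambda V)+(1-t)\lambda\,UV'U^*,\qquad0\le t\le1 .
\]
These operators satisfy \eqref{L3}, and $H(1)=H_0+\lambda V$.

For $t\ge\frac12$, condition on $V'$. The resulting operators are admissible
with a common $B$, and Lemma~\ref{lem:example} applies with $U_1=U_2=U$. By
Proposition~\ref{prop:criteria}(a) and (b), the $H(t)$ satisfy \eqref{L2}, and
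they satisfy \eqref{L1} uniformly. For $t\le\frac12$, condition on $V$ and
apply the same argument, with $U_1=1$ and $U_2=U^*$, to
\[
 \widetilde H(t):=U^*H(t)U
 =\Gamma+(1-t)\lambda V'+U^*(t\lambda V)U+tU^*WU .
\]
Conjugation by $U$ preserves \eqref{L2}. It also preserves \eqref{L1}
uniformly, because $U$ decays exponentially and, by Minkowski's inequality,
\[
 (\E K_T(x,y))^{1/2}
 \le\sum_{u,v}\|U_{xu}\|\,(\E\widetilde K_T(u,v))^{1/2}\,\|U_{yv}\|.
\]
By Propositions~\ref{prop:index} and~\ref{prop:continuity}, $\nu(H(t))$ is a
nonrandom integer that depends continuously on $t$. Hence
$\nu(H_0+\lambda V)=\nu(H(0))$.

\medskip
\noindent\emph{Step 2: the solvable endpoint.}
The eigenfunctions of $H(0)=U(\Gamma+\lambda V')U^*$ are the vectors
$U\delta_\alpha$. By the choice of $\ell$ and \eqref{eq:U},
\[
 \Pi=U\id_{\{x_3\ge1\}}U^*
 =P\id_{\{x_3\ge0\}}+(1-P)\id_{\{x_3\ge1\}}
 =\id_{\{x_3\ge1\}}+P\id_{\{x_3=0\}}.
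\]
The phase $\Phi$ preserves each layer and commutes with $J$. Thus
\eqref{eq:P0} gives $\nu(H(0))=n$.

\medskip
\noindent\emph{Step 3: the clean operator.}
Since $\|W\|\le\frac14$, the $j$th Bloch band of $H_0$ lies within $\frac14$
of the half-integer $\gamma_j$. So $H_0$ is invertible, and its bounded gaps
have length at most $3/2$. From $\Sigma J=J$ we get $\Sigma U=U\Sigma$, while
$\Sigma\Gamma=-\Gamma\Sigma$. Hence $\Sigma$ anticommutes with every block of
$U\Gamma U^*$, and therefore with $H_0$.

On $\ker(\Sigma+1)$ we have $U=1$, and on $\ker(\Sigma-1)$ we have
$U\simeq U_0\oplus1$. An off-diagonal block of $U\Gamma U^*$ is thus the
product of $U_0\oplus1$ and a constant invertible matrix. The winding number
of $U_0$ is the Chern number of $P_0$ \cite[Supplement~A]{LNT}, which is
$\pm n$. The path $U\Gamma U^*+tW$, $0\le t\le1$, is chiral and invertible, so
$H_0$ has the same winding number.

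\medskip
\noindent\emph{Step 4: the transition.}
Let $n\ne0$. If $(H_0,\lambda)$ belonged to $\mathcal L_{N,r}$ for every
$\lambda\ge\lambda_+$, then $\nu$ would be constant on this half-line by
Theorem~\ref{thm:index}(i). But it equals $n$ at $\lambda_+$ and zero for
large $\lambda$. Hence $(H_0,\lambda_c)\notin\mathcal L_{N,r}$ for some
$\lambda_c>\lambda_+$, and $H_0+\lambda_cV$ is dynamically delocalized by
Theorem~\ref{thm:index}.
\end{proof}

\appendix

\section{Verification of the localization criteria}\label{app:criteria}

We prove Proposition~\ref{prop:criteria}. Throughout, $H$ is admissible.

\subsection{Rank-one estimates}

Let $H^\alpha$ be the operator $H$ with $v_\alpha$ replaced by zero, and let
$G^\alpha$ be its resolvent. For $\operatorname{Im}z>0$,
\begin{equation}\label{eq:rank-one}
 G\delta_\alpha=\frac{G^\alpha\delta_\alpha}{1+v_\alpha G^\alpha_{\alpha\alpha}},
 \qquad
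 \int_\R\operatorname{Im}G_{\alpha\alpha}\,dv_\alpha=\pi .
\end{equation}
Simplicity of the eigenvalues is due to Simon \cite{Simon}; see also
\cite{JL}. Part (b) is a form of Graf's estimate \cite{Graf}.

\begin{proof}[Proof of Proposition~\ref{prop:criteria}\textup{(a)} and \textup{(b)}]
The second identity in \eqref{eq:rank-one} says that the spectral measure of
$\delta_\alpha$, integrated over $v_\alpha\in\R$, is Lebesgue measure. The set
$\mathcal E_\alpha$ of eigenvalues of $H^\alpha$ is countable and independent
of $v_\alpha$. Hence, almost surely,
$\id_{\mathcal E_\alpha}(H)\delta_\alpha=0$ for all $\alpha$. A multiple
eigenvalue of $H$ has, for each $\alpha$, an eigenvector vanishing at
$\alpha$. It therefore lies in every $\mathcal E_\alpha$. Its eigenspace is
then orthogonal to all $\delta_\alpha$, which is impossible. This proves (a).

For (b), let $\eta=1/(2T)$. Plancherel's theorem gives
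\[
 K_T(x,y)=\frac\eta\pi\int_\R\|G(E+i\eta)_{xy}\|_2^2\,dE .
\]
Let $z=E+i\eta$ with $|E|\le B+1$, and let $\alpha$ be an orbital in the cell
$y$. By \eqref{eq:rank-one}, the ratio
$\xi=\|(G\delta_\alpha)(x)\|/\|G\delta_\alpha\|\le1$ is independent of
$v_\alpha$. Also, $\eta\|G\delta_\alpha\|^2=\operatorname{Im}G_{\alpha\alpha}$
and $\|G\delta_\alpha\|\ge\|H-z\|^{-1}\ge c$. Thus
\[
 \eta\,\E\|(G\delta_\alpha)(x)\|^2\le\pi B\,\E\xi^2\le\pi B\,\E\xi^s
 \le C\,\E\|G_{xy}\|^s .
\]
For $|E|>B+1$ we use $\|G_{xy}\|^2\le(|E|-B)^{s-2}\|G_{xy}\|^s$. Integration
over $E$ proves (b).
\end{proof}

\subsection{A finite-volume criterion}

Now let $H$ have range $r\ge1$. For $Q\subset\Z^3$, let $G^Q$ be the resolvent
of the restriction of $H$ to $\ell^2(Q;\C^N)$. We use the standard a priori
bound \cite{AM}, \cite[Chapter~8]{AW}: for all $Q$, $x,y\in Q$ and
$z\notin\R$,
\begin{equation}\label{eq:apriori}
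 \E\bigl[\|G^Q(z)_{xy}\|^{1/2}\,\big|\,
 v_\alpha,\ \alpha\text{ outside the cells $x$ and $y$}\bigr]\le C(N,B).
\end{equation}
Let $Q_L(x)=\{u:|u-x|\le L\}$, and define
\[
 g(L)=\sup_{z\notin\R}\ \sup_{|x-y|\ge L}\E\|G(z)_{xy}\|^s,\qquad
 a(L)=\sup_{z\notin\R}\ \sup_{L-r<|u-x|\le L}\E\|G^{Q_L(x)}(z)_{xu}\|^s .
\]
The next lemma is a criterion of the type found in \cite{ASFH}. It involves
only propagation from the center of a cube to its boundary. This matters here,
because decay along the boundary cannot be assumed.

\begin{lemma}\label{lem:scales}
For integers $L>2r$, with constants depending only on $N$, $B$ and $r$,
\begin{equation}\label{eq:scales}
 g(3L-r)\le CL^4a(L)^2,\qquad a(L)\le CL^2g(L-r)^{3/4}.
\end{equation}
Consequently, there is $C_1=C_1(N,B,r)$ such that $b(L):=C_1L^{10}a(L)$
satisfies $b(3L)\le b(L)^{3/2}$.
\end{lemma}

\begin{proof}
Let $|x-y|\ge3L-r$. The cubes $Q=Q_L(x)$ and $Q'=Q_L(y)$ are at distance
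greater than $r$. Two applications of the resolvent identity give
\[
 G_{xy}=\sum G^Q_{xu}(H_0)_{uu'}G_{u'w'}(H_0)_{w'w}G^{Q'}_{wy},
\]
where $u\in Q$, $w\in Q'$ and $u',w'\notin Q\cup Q'$. There are at most $CL^4$
nonzero terms. Take the power $s$, and average first over the cells $u'$ and
$w'$ using \eqref{eq:apriori}. The two outer factors do not depend on these
cells, and they are independent of each other. This gives the first
inequality.

For the second, let $L-r<|u-x|\le L$ and write
\[
 G^Q_{xu}=G_{xu}+\sum_{w'\notin Q,\ w\in Q}G_{xw'}(H_0)_{w'w}G^Q_{wu}.
\]
The sum has at most $CL^2$ nonzero terms. Since $8s=\frac12$, H\"older's
inequality and \eqref{eq:apriori} give
\[
 \E\bigl[\|G_{xw'}\|^s\|G^Q_{wu}\|^s\bigr]
 \le(\E\|G_{xw'}\|^s)^{3/4}(\E\|G_{xw'}\|^{2s})^{1/8}
 (\E\|G^Q_{wu}\|^{8s})^{1/8}
 \le Cg(L-r)^{3/4}.
\]
As $g$ is bounded, the term $G_{xu}$ obeys the same estimate. This proves
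\eqref{eq:scales}. Combining the two inequalities gives
$a(3L)\le C_0L^5a(L)^{3/2}$, and we take $C_1=(3^{10}C_0)^2$.
\end{proof}

The alternative in part (c) is a lattice version, with a cruder exponent, of
the transport dichotomy of Germinet--Klein \cite{GK}.

\begin{proof}[Proof of Proposition~\ref{prop:criteria}\textup{(c)} and \textup{(d)}]
Suppose first that $b(L_0)\le\frac12$ for some $L_0>2r$. Then
Lemma~\ref{lem:scales} gives
\[
 b(3^kL_0)\le2^{-(3/2)^k},\qquad g(3^{k+1}L_0)\le C\,2^{-(3/2)^k}.
\]
Since $g$ is bounded and nonincreasing, it decays faster than every power. By
part (b), $H$ satisfies \eqref{L1}, with bounds depending only on $N$, $B$,
$r$ and $L_0$.

Suppose instead that $b(L)>\frac12$ for all $L>2r$. The second inequality in
\eqref{eq:scales} gives
\begin{equation}\label{eq:glower}
 g(L)\ge cL^{-16},\qquad L>r .
\end{equation}
To bound $g$ from above, it suffices by taking adjoints to consider
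$\operatorname{Im}z>0$. Put $z'=z+i/T$. Writing $G(z')$ as a time integral and
using Cauchy--Schwarz, we obtain
\[
 \E\|G(z')_{uy}\|^2\le T^2\,\E K_T(u,y)\le T^2\Mom_p(T)\br{u-y}^{-p}.
\]
The resolvent identity and \eqref{eq:apriori} give
\[
 \E\|G(z)_{xy}\|^s\le\E\|G(z')_{xy}\|^s
 +CT^{-s}\sum_u\bigl(\E\|G(z')_{uy}\|^{2s}\bigr)^{1/2}.
\]
Use \eqref{eq:apriori} for $|u-y|\le L$, and the preceding estimate for the
other terms. For $p\ge128$, so that $ps/2\ge4$, this yields
\begin{equation}\label{eq:gupper}
 g(L)\le C_pL^3\Bigl[T^{-s}+\bigl(T^2\Mom_p(T)L^{-p}\bigr)^{s/2}\Bigr].
\end{equation}
Take $L=\lfloor T^{1/320}\rfloor$, so that $L^3T^{-s}\le L^{-17}$. For large
$T$, \eqref{eq:glower} and \eqref{eq:gupper} imply
\[
 \Mom_p(T)\ge c_pT^{-2}L^{p-608}\ge c_p'T^{p/320-4}.
\]
For bounded $T$, and for $p<128$, \eqref{eq:transport} follows from
$\Mom_p\ge N$. This proves (c).

If $H$ is completely localized, the first case must occur. Hence
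$b(L_1)\le\frac14$ for some $L_1>2r$. Let $H'$ be as in (d), and mark the
associated quantities by a prime. On $Q=Q_{L_1}(x)$, the resolvent identity,
Cauchy--Schwarz and \eqref{eq:apriori} give
\[
 \E\bigl\|(G')^Q_{xu}-G^Q_{xu}\bigr\|^s\le CL_1^6\delta^s,
\]
uniformly in $x$, $u$ and $z$. For small $\delta$ we thus have
$b'(L_1)\le\frac12$. The first case applies to every such $H'$ at the same
scale $L_1$, which proves (d).
\end{proof}

\end{document}
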